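# Balayage near a cusp via one rational function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Lenells found the leading term of the balayage of a measure near an outward-pointing cusp. We prove their theorem in less than a page, by integrating the real part of $2/(1+(z/r)^N)$ against harmonic measure. The proof uses no conformal mapping, no extremal length and no smoothness of the boundary. Two supplements give an error term and recover their theorem on several corners and cusps, with exact constants in place of their explicit upper and lower bounds.

## 1. The theorem

Let $\Omega$ be an open subset of the Riemann sphere with non-polar complement, for example a finitely connected Jordan domain. After a translation, the boundary point under study is $0$. Closures and boundaries are taken in the sphere. Put $B_r=\{|z|<r\}$, and let $t\Theta(t)$ be the length of $\Omega\cap\partial B_t$.

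Harmonic measure $\omega_z=\omega_z^\Omega$ is a probability measure carried by $\partial\Omega$, and
$$
h(z)=\int h\,d\omega_z\qquad(z\in\Omega)\tag{1}
$$
for every $h$ harmonic in a neighbourhood of $\overline\Omega$. This is all the potential theory that the main proof uses. The *balayage* of a finite positive measure $\mu$ on $\Omega$ is
$$
\nu(E)=\int_\Omega\omega_z(E)\,d\mu(z).
$$
In particular, $\nu(B_r)=\nu(\partial\Omega\cap B_r)$. We write $\sim$ when a ratio tends to $1$, and $\asymp$ when it stays between two positive constants.

**Theorem 1.** *Let $a,b,d>0$, and suppose that*

* **(A)** *$\arg z\to0$ as $z\to0$ in $\Omega$;*
* **(B)** *$\Theta(t)\sim at^d$ as $t\to0$.*

*Let $\mu$ be a finite positive measure on $\Omega$ with $d\mu=g(z)|z|^{2b-2}d^2z$ near $0$. If $g(z)\to1$ as $z\to0$, then*
$$
\nu(B_r)\sim\frac{a}{2b+d}\,r^{2b+d}\qquad(r\to0).
$$
*If only $g\asymp1$, then $\nu(B_r)\asymp r^{2b+d}$.*

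### Previous results

Charlier and Lenells [1, Theorem 2.1] proved this for finitely connected Jordan domains that a power map $z^p$ sends, near $0$, to an analytic cusp with "small perturbation of angles". After a rotation, such a domain coincides near $0$ with
$$
\{te^{i\theta}:\theta_1(t)<\theta<\theta_2(t)\},
$$
where $\theta_1,\theta_2$ are convergent power series in $t^p$ and
$$
\theta_1(t),\,\theta_2(t)=O(t^d),\qquad \theta_2(t)-\theta_1(t)=at^d+O(t^{2d+p}).\tag{2}
$$
So (A) and (B) hold. Their setwise hypotheses on $\mu$ are equivalent to ours by the Radon–Nikodym theorem. Hence Theorem 1 contains their theorem in full.

I know of no earlier proof other than the one in [1]. Its upper bound rests on an extremal distance estimate taken from [2] and [3]. Its lower bound uses Kaiser's asymptotics [4] for the Riemann map at an analytic cusp, derives asymptotics for the derivative of that map, and transfers the integral to a half-plane. The analyticity and small-perturbation hypotheses are imposed for this lower bound.

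### What is new

The main contribution is the proof in Section 2. One elementary inequality gives both bounds and replaces all the tools just listed. It also removes the analyticity, small-perturbation and Jordan hypotheses.

Sections 3 and 4 are not needed for Theorem 1. They give a two-sided error term and prove a sharper form of the extension to several corners and cusps, [1, Theorem 2.2]. The explicit computations for two tangent circles in [1, Theorems 2.3 and 2.4] are separate results and are not treated here.

Using high powers of $z$ in a narrow sector is the classical Phragmén–Lindelöf device, and $1/(1+z^N)$ is a familiar approximation to the indicator of the unit disc. The observation here is that, at a cusp, all poles of the rescaled function miss $\overline\Omega$. So (1) applies to it directly.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $N\ge1$ be an integer, and suppose that $\operatorname{Re}z^N\ge0$ on $\Omega\cap B_\rho$. Then, for $0<r\le\rho/2$ and $z\in\Omega$,*
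$$
\bigl|\omega_z(B_r)-\mathbf 1_{B_r}(z)\bigr|\le4\min\Bigl(\frac{|z|}{r},\frac r{|z|}\Bigr)^N+4\Bigl(\frac r\rho\Bigr)^N.
$$

*Proof.* Put $w=(z/r)^N$ and
$$
h(z)=\operatorname{Re}\frac{2}{1+w}=1+\frac{1-|w|^2}{|1+w|^2}.
$$
On $\overline\Omega\cap B_\rho$ we have $\operatorname{Re}w\ge0$, so $|1+w|^2\ge1+|w|^2$ and $0\le h\le2$. Outside $B_\rho$ we have $|w|\ge2$. In both cases $|1+w|\ge\frac12\max(1,|w|)$. Thus $h$ is harmonic in a neighbourhood of $\overline\Omega$, with $h(\infty)=0$, and
$$
|h|\le\frac4{|w|},\qquad |2-h|\le\Bigl|\frac{2w}{1+w}\Bigr|\le4|w|\qquad\text{on }\overline\Omega .
$$

Let $\delta=4(r/\rho)^N$. Since $h>1$ exactly when $|z|<r$, the values of $h$ on $\overline\Omega$ lie in

* $[1,2]$ if $|z|<r$;
* $[0,1]$ if $r\le|z|<\rho$;
* $[-\delta,1]$ if $|z|\ge\rho$.

Therefore $h-1\le\mathbf 1_{B_r}\le h+\delta$ on $\partial\Omega$. Integrating against $\omega_z$ and using (1), we get
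$$
h(z)-1\le\omega_z(B_r)\le h(z)+\delta .
$$
For $|z|<r$, the left inequality gives $0\le1-\omega_z(B_r)\le4|w|$. For $|z|\ge r$, the right one gives $0\le\omega_z(B_r)\le4/|w|+\delta$. ∎

*Proof of Theorem 1.* Put $\kappa=2b+d$. Under either hypothesis on $g$, polar coordinates and (B) give constants $K,\rho_0>0$ such that
$$
\int_{B_{\rho_0}}F(|z|)\,d\mu(z)\le K\int_0^\infty F(t)\,t^{\kappa-1}dt\qquad\text{for all Borel }F\ge0.\tag{3}
$$
Fix an integer $N>\kappa$. By (A), there is $\rho\in(0,\rho_0]$ with $\operatorname{Re}z^N\ge0$ on $\Omega\cap B_\rho$. Integrate Lemma 2 against $\mu$, using (3) inside $B_{\rho_0}$ and $r/|z|\le r/\rho$ outside it. For $r\le\rho/2$ this gives
$$
|\nu(B_r)-\mu(B_r)|\le4K\Bigl(\frac1{N+\kappa}+\frac1{N-\kappa}\Bigr)r^\kappa+8\mu(\Omega)\Bigl(\frac r\rho\Bigr)^N.\tag{4}
$$
Divide by $r^\kappa$, let $r\to0$, and then let $N\to\infty$. Since $K$ does not depend on $N$,
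$$
\nu(B_r)=\mu(B_r)+o(r^\kappa).
$$
If $g\to1$, then $\mu(B_r)\sim\int_0^rt^{2b-1}\Theta(t)\,dt\sim ar^\kappa/\kappa$. If $g\asymp1$, then $\mu(B_r)\asymp r^\kappa$. Both assertions follow. ∎

## 3. Supplement: several cusps and an error term

Both extensions come from choosing $N$ suitably in (4).

**Theorem 3.** *Let $\mu$ be a finite positive measure on $\Omega$ satisfying (3) for some $\kappa>0$. Let $E$ be a nonempty finite subset of the unit circle, and put*
$$
\eta(\rho)=\sup_{z\in\Omega\cap B_\rho}\ \min_{\zeta\in E}|\arg(z/\zeta)|.
$$
*If $\eta(\rho)\to0$ as $\rho\to0$, then $\nu(B_r)=\mu(B_r)+o(r^\kappa)$. If $\eta(\rho)=O(\rho^d)$ with $d>0$, then $\nu(B_r)=\mu(B_r)+O(r^{\kappa+d})$.*

*Proof.* We use Dirichlet's pigeonhole argument. Cut the circle into eight equal arcs, put $Q=8^{|E|}$, and let $n>\kappa$ be an integer. Two of the $Q+1$ tuples $(\zeta^{kn})_{\zeta\in E}$, $0\le k\le Q$, lie coordinatewise in the same arcs. Taking their quotient gives an integer $N\in[n,Qn]$ with $|\arg\zeta^N|\le\pi/4$ for every $\zeta\in E$.

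If $\rho\le\rho_0$ and $Qn\,\eta(\rho)\le\pi/4$, then $\operatorname{Re}z^N\ge0$ on $\Omega\cap B_\rho$, so (4) holds. For the first assertion, fix $n$, choose such a $\rho$, and let $r\to0$ and then $n\to\infty$. For the second, take $\rho=2r$ and $n=\lfloor cr^{-d}\rfloor$ with $c>0$ small. The right side of (4) is then $O(r^\kappa/n+2^{-n})=O(r^{\kappa+d})$. ∎

Suppose that, near $0$, the set $\Omega$ is a finite disjoint union of rotated cusps of the form (2), with orders $d_j$ and coefficients $a_j$. Let $d=\min d_j$, and let $E$ be the set of their directions. Then $\eta(\rho)=O(\rho^d)$ and $\Theta(t)\sim t^d\sum_{d_j=d}a_j$. For $\mu$ as in Theorem 1 with $g\to1$, we obtain
$$
\nu(B_r)=\mu(B_r)+O(r^{2b+2d})\sim\frac{\sum_{d_j=d}a_j}{2b+d}\,r^{2b+d}.
$$
For $g\asymp1$ we obtain $\nu(B_r)\asymp r^{2b+d}$. This proves the case of [1, Theorem 2.2] without corners, with an error term. For one cusp, the upper half of this error estimate is implicit in [1, Section 3.1].

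## 4. Supplement: corners together with cusps

The remaining cases of [1, Theorem 2.2] are governed by corners, and [1] deduces them from [2]. We give a direct proof.

A *corner* is a region bounded near $0$ by two regular $C^{1,\gamma}$ arcs ($\gamma>0$) that meet only at $0$, with interior angle in $(0,2\pi]$. Suppose that, near $0$, the set $\Omega$ is a finite union of corners and rotated cusps of the form (2), whose closures meet only at $0$. Assume there is at least one corner. Let the corner angles be $\pi\alpha_j$, put $\alpha=\max\alpha_j$, and let $m_\alpha$ be the number of $j$ with $\alpha_j=\alpha$.

**Theorem 4.** *Let $\mu$ be as in Theorem 1, with $g\to1$. Then*
$$
\begin{aligned}
\nu(B_r)&\sim\sum_j\frac{\tan(\pi\alpha_jb)}{2b^2}\,r^{2b}&&\text{if }2b<1/\alpha,\\
\nu(B_r)&\sim\frac{2m_\alpha}{\pi b}\,r^{2b}\log\frac1r&&\text{if }2b=1/\alpha,\\
\nu(B_r)&\asymp r^{1/\alpha}&&\text{if }2b>1/\alpha.
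\end{aligned}
$$
*If only $g\asymp1$, all three statements hold with $\asymp$.*

The first two constants appear in [1] and [2] as lower bounds. With $q_j=2b\alpha_j$, the upper constants given there are
$$
\sum_j\frac{\pi\alpha_j}{2b}\Bigl(1+\frac8\pi\,\frac{q_j}{1-q_j}\Bigr)\qquad\text{and}\qquad\frac{4m_\alpha}{b}.
$$
Theorem 4 implies these bounds, because $\tan(\pi q/2)\le(\pi q/2)/(1-q)$ for $0<q<1$. It also determines the best upper constants, a problem posed in the remarks after Theorem 2.1 in the arXiv version of [2].

In this section only, we use two more classical facts.

* **Warschawski's theorem** [5, Theorem 3.9]. Let a Jordan domain $V$ have a corner at $0$, opening from direction $0$ to direction $\pi\beta$, where $0<\beta\le2$. Then there is a conformal map $f$ of $V$ onto the upper half-plane $\mathbb H$ with $f(z)\sim z^{1/\beta}$ as $z\to0$. By Carathéodory's theorem, $f$ extends to a homeomorphism of the closures.
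* **The strong Markov property.** For open $D\subset\Omega$, $z\in D$ and Borel $A$,
$$
\omega_z^\Omega(A)=\omega_z^D(A\cap\partial\Omega)+\int_{\Omega\cap\partial D}\omega_\zeta^\Omega(A)\,d\omega_z^D(\zeta).\tag{5}
$$

*Proof of Theorem 4.* Balayage is linear and monotone in $\mu$, so it suffices to treat $g\to1$. Fix $\rho$ so small that $g\asymp1$ on $U=\Omega\cap B_\rho$, and that each component of $U$ is a Jordan domain bounded by two sides and a circular arc. This is possible because $|z|$ is strictly increasing along each side near $0$. Put $v_r(z)=\omega_z^U(B_r)$ on $U$, and $v_r=0$ on $\Omega\setminus U$.

**Step 1: $\int v_r\,d\mu$ has the asserted behaviour.** By Theorem 1, each cusp contributes $o(r^{2b})$.

Let $V$ be a component with a corner of angle $\pi\beta$. Rotate it and take $f$ as above. For small $r$ we have $f(\partial V\cap B_r)=(-s_1,s_2)$, with $s_1,s_2\sim r^{1/\beta}$. Hence, on $V$,
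$$
v_r(z)=\frac1\pi\int_{-s_1}^{s_2}\frac{\operatorname{Im}f(z)}{|f(z)-x|^2}\,dx\le C\min\Bigl(1,\frac r{|z|}\Bigr)^{1/\beta}.\tag{6}
$$
The inequality holds because $v_r\le1$, $|f(z)|\ge c|z|^{1/\beta}$, and the integrand is at most $4/|f(z)|$ when $|f(z)|\ge2\max(s_1,s_2)$. Put $J(r)=\int_Vv_r\,d\mu$ and $q=2b\beta$.

*Case $q<1$.* Substitute $z=r\zeta$ and apply dominated convergence, using (6). Putting $w=\zeta^{1/\beta}$ in the limiting sector gives
$$
r^{-2b}J(r)\to\frac{\beta^2}\pi\int_{-1}^1\int_{\mathbb H}\frac{\operatorname{Im}w}{|w-x|^2}\,|w|^{q-2}\,d^2w\,dx.
$$
By scaling, reflection and Euler's classical evaluation of the $t$-integral below, the inner integral is $|x|^{q-1}$ times
$$
\int_0^\pi\!\!\int_0^\infty\frac{t^q\sin\phi}{1+2t\cos\phi+t^2}\,dt\,d\phi=\int_0^\pi\frac{\pi\sin q\phi}{\sin\pi q}\,d\phi=\frac\pi q\tan\frac{\pi q}2 .
$$
So the limit is $2\beta^2q^{-2}\tan(\pi q/2)=\tan(\pi\beta b)/(2b^2)$.

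*Case $q=1$.* Let $\varepsilon>0$. By the formula in (6), there is $L$ such that
$$
\Bigl|(t/r)^{2b}\,v_r(te^{i\theta})-\tfrac2\pi\sin(\theta/\beta)\Bigr|\le\varepsilon
$$
for small $r$ and all $te^{i\theta}\in V$ with $Lr<t<1/L$. By the inequality in (6), the rest of $V$ contributes $O(r^{2b})$ to $J(r)$. As $t\to0$, we have $g\to1$ and the range of $\theta$ tends to $(0,\pi\beta)$. Since $\varepsilon$ is arbitrary,
$$
J(r)\sim\frac{4\beta}\pi\,r^{2b}\log\frac1r=\frac2{\pi b}\,r^{2b}\log\frac1r .
$$

*Case $q>1$.* Now $|z|^{-1/\beta}$ is $\mu$-integrable on $V$. By (6) and dominated convergence,
$$
r^{-1/\beta}J(r)\to\frac2\pi\int_V\frac{\operatorname{Im}f}{|f|^2}\,d\mu\in(0,\infty).
$$
Summing over the components completes Step 1.

**Step 2: passing from $U$ to $\Omega$.** We reprove the decoupling estimate of [1] and [2]. Use (6) on each corner, and Lemma 2 with a fixed $N\ge1/\alpha$ on each suitably rotated cusp. For a small fixed $s<\rho$, they give $\tau\in(0,s)$ such that, on $\Gamma=\Omega\cap\partial B_\tau$,
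$$
v_s\ge\tfrac12\qquad\text{and}\qquad\sup_\Gamma v_r=O(r^{1/\alpha})\quad(r\to0).
$$
In particular, $\omega_z^U(\partial B_\rho)\le\frac12$ for $z\in\Gamma$.

For $r<\tau$, put $u_r(z)=\omega_z^\Omega(B_r)$ and $M=\sup_\Gamma u_r$. By (5) with $D=\Omega\setminus\overline{B_\tau}$, we have $u_r\le M$ on $\Omega\setminus B_\tau$. Then (5) with $D=U$ gives
$$
0\le u_r(z)-v_r(z)\le M\,\omega_z^U(\partial B_\rho)\qquad(z\in U).
$$
Taking the supremum over $\Gamma$ gives $M\le O(r^{1/\alpha})+M/2$. Therefore $0\le u_r-v_r\le M=O(r^{1/\alpha})$ throughout $\Omega$, and
$$
0\le\nu(B_r)-\int v_r\,d\mu\le Cr^{1/\alpha}.
$$
Together with Step 1, this proves the theorem. ∎
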